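# The price of continual observation without fingerprinting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain, Raskhodnikova, Sivakumar and Smith proved that privately tracking the largest of $d$ running sums, or its index, over $T$ steps requires error $\tilde\Omega(T^{1/3})$ when $d$ is large. Their proof rests on fingerprinting lower bounds for marginals and for top-$k$ selection. We give a short, self-contained proof of all their lower bounds that uses neither. It multiplies a matrix of independent random entries by a Hadamard matrix and computes second and fourth moments. One argument covers both problems, and it weakens the hypothesis $\delta=o(\varepsilon/T)$ to $\delta\le 10^{-5}\varepsilon$.

## 1. Introduction

### The model

A *stream* is a sequence of $T$ records in $\{0,1\}^d$. After each record, a mechanism $M$ gives an answer about the $d$ current column sums [DNPR10, CSS11].

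- In **MaxSum**, the answer is a real number. Its error is its distance from the largest column sum.
- In **SumSelect**, the answer is a column. Its error is the largest column sum minus the sum of that column.

A run is *accurate* if all $T$ errors are at most $\alpha$. The mechanism is *$\alpha$-accurate* if, on every fixed stream, the run is accurate with probability at least $2/3$.

Write $M(x)$ for the whole sequence of answers on the stream $x$. The mechanism is *$(\varepsilon,\delta)$-private* if
$$\Pr[M(x)\in A]\le e^\varepsilon\Pr[M(x')\in A]+\delta$$
for all events $A$ and all streams $x,x'$ that differ in one record.

### Known results

The main results of Jain, Raskhodnikova, Sivakumar and Smith [JRSS, Theorems 3.1 and 4.1] are the following lower bounds on $\alpha$, for $0<\varepsilon\le1$ and sufficiently large $T$.

| | $0<\delta=o(\varepsilon/T)$ | $\delta=0$ |
|---|---|---|
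| MaxSum | $\Omega\left(\min\left\{\frac{T^{1/3}}{\varepsilon^{2/3}\log^{2/3}(\varepsilon T)},\frac{\sqrt d}{\varepsilon\log d},T\right\}\right)$ | $\Omega\left(\min\left\{\sqrt{\frac T\varepsilon},\frac d\varepsilon,T\right\}\right)$ |
| SumSelect | $\tilde\Omega\left(\min\left\{\frac{T^{1/3}\log^{2/3}d}{\varepsilon^{2/3}},\frac{\sqrt d}{\varepsilon},T\right\}\right)$ | $\Omega\left(\min\left\{\sqrt{\frac T\varepsilon\log\left(2+\frac d{\sqrt{\varepsilon T}}\right)},\frac d\varepsilon,T\right\}\right)$ |

They also show that standard mechanisms match these bounds up to logarithmic factors. This paper concerns only the lower bounds.

For $\delta>0$, their proof imports two hardness theorems.

- For MaxSum, it uses the fingerprinting lower bound for one-way marginals [BUV18].
- For SumSelect, it uses a lower bound for $k$ simultaneous selections. The arXiv version sketches two derivations of this bound, both communicated by Ullman. One uses the top-$k$ theorem of [SU17], and the other uses the composition framework of [BUV18].

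The marginals bound now has sharper and simpler fingerprinting proofs [SU16, BSU17, PTU24]. Substituting a sharp version removes the logarithms in the MaxSum bound. The most recent treatment I know, by Li, Wang and Ye [LWY26], extends the bounds to relative error and follows the same reduction strategy.

Reconstruction attacks [DN03, DY08] are more elementary than fingerprinting. They have been applied to other continual release problems, where they give bounds of order $T^{1/4}$ [JKRSS23, AHSS25].

### What is new

**Theorem.** There is an absolute constant $c>0$ with the following property. Let $T\ge3$ and $0<\varepsilon\le1$. Let $M$ be $(\varepsilon,\delta)$-private and $\alpha$-accurate, either for MaxSum with $d\ge1$ or for SumSelect with $d\ge2$.

**(a)** If $\delta\le10^{-5}\varepsilon$, then
$$\alpha\ge c\min\left\{\frac{T^{1/3}L^{2/3}}{\varepsilon^{2/3}},\ \frac{\sqrt d}{\varepsilon},\ T\right\},$$
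where $L=1$ for MaxSum and $L=\log_2\big(2+d/(\varepsilon T)^{2/3}\big)$ for SumSelect.

**(b)** If $\delta=0$, then
$$\alpha\ge c\min\left\{\sqrt{\frac{TL}{\varepsilon}},\ \frac d\varepsilon,\ T\right\},$$
where $L=1$ for MaxSum and $L=\log_2\big(2+d/\sqrt{\varepsilon T}\big)$ for SumSelect.

The theorem implies all four entries of the table. Three are immediate. For the $\tilde\Omega$ entry, note that $\log_2d\le L+\log_2(2+\varepsilon T)$. So $L$ is at least $\log d$ divided by a factor $O(\log(2+\varepsilon T))$, and $L=\Omega(\log d)$ once $d\ge\varepsilon T$. The tilde in [JRSS] also hides such a factor: with $k$ blocks, their proof yields $\log(2+d/k)/\log(2+k)$ in place of $\log d$.

The main contribution is the proof. It uses no fingerprinting code or lemma, no prior on column biases, and no batch lower bound. Its only tools are group privacy and the inequalities of Markov, Cauchy–Schwarz and Hölder. To my knowledge, the range of $\delta$ in (a) is also new.

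### The idea

Take $\varepsilon$ constant. A reconstruction attack stores $k$ secrets in about $k$ records and asks for $k$ signed sums of them. Privacy forces error about $\sqrt k$.

To read one sum from a MaxSum mechanism, we append records that lift its column above the others. Lifting by $k$ each time costs $T\approx k^2$ records and gives only $T^{1/4}$. But **when the secrets are random, the column sums typically differ by only about $\sqrt k$**. Lifting by about $\sqrt k$ is then enough. So $T\approx k^{3/2}$, and the error is $\sqrt k\approx T^{1/3}$.

Lifting columns in turn is the idea of [JRSS], and Hadamard queries come from [DY08]. Selecting among $2^\ell$ columns to learn $\ell$ signs is folklore, recorded in [JRSS]. As in fingerprinting proofs, we bound one correlation from above by privacy and from below by accuracy. The case $\delta=0$ is the standard packing argument [HT10].

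### Conventions

From now on, $M$ is as in the theorem. Put $\theta=1/2$ in case (a) and $\theta=1$ in case (b).

We use group privacy in the following form. If $x,x'$ differ in at most $h$ records and $\varphi$ takes values in $[0,1]$, then
$$\mathbb E\,\varphi(M(x))\le e^{h\varepsilon}\big(\mathbb E\,\varphi(M(x'))+h\delta\big).\tag{1}$$
For an indicator $\varphi$, apply the definition $h$ times. For general $\varphi$, integrate over its level sets.

## 2. Scanning blocks of columns

Fix positive integers $k,\ell$ with $k2^\ell\le d$. Label $k2^\ell$ of the columns by the pairs $(j,s)\in[k]\times\{\pm1\}^\ell$. The columns $(j,\cdot)$ form *block $j$*. The remaining columns are *unused* and always contain zeros.

For MaxSum, we always take $\ell=1$, and we erase the columns $(j,-1)$ from every record before giving it to $M$. These columns then count as unused too.

Consider a prefix of $n$ records in which, before any erasure, column $(j,s)$ has sum
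$$z+f(j,s),\qquad\text{where } z\ge0 \text{ and } f(j,-s)=-f(j,s).$$
Let $R>\alpha$ be an integer with $n+3Rk\le T$. Call an index $r\in[k]$ *clear* if
$$f(j,s)<R|j-r|-\alpha\qquad\text{for all } j\ne r\text{ and all }s.$$

**Lemma 1.** There are a suffix completing the stream, and a rule computing $S_1,\dots,S_k\in\{\pm1\}^\ell$ from the answers of $M$, with the following properties. Neither depends on the prefix except through $n$ and $z$. In every accurate run, every clear $r$ satisfies
$$f(r,S_r)\ge\max_s f(r,s)-2\alpha.$$

*Proof.* For $i=1,\dots,k$, append $R$ copies of the record that has ones exactly in the blocks $j<i$. Then, for $i=1,\dots,k$, append $2R$ copies of the record that has ones exactly in the blocks $j\ge i$. Pad with zero records to length $T$.

Look at the moment when step $i=r$ of the second loop ends. To each column of block $j$, the suffix has added
$$R(k-j)+2R\min\{j,r\}=R(k+r)-R|j-r|.$$
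Define the *value* of a column to be its sum minus the known number $z+R(k+r)$. A used column $(j,s)$ has value $f(j,s)-R|j-r|$, and an unused column has value below $-\alpha$. If $r$ is clear, every column outside block $r$ therefore has value below $-\alpha$.

*SumSelect.* If the answer at this moment is $(r,s)$, put $S_r=s$. Otherwise put $S_r=(1,\dots,1)$. Suppose $r$ is clear. Since $\max_s f(r,s)\ge0$, an accurate answer lies in block $r$, and its value is within $\alpha$ of this maximum.

*MaxSum.* Put $S_r=1$ if the answer at this moment exceeds $z+R(k+r)$, and $S_r=-1$ otherwise. Suppose $r$ is clear and the answer is accurate. If $f(r,1)>\alpha$, the largest value exceeds $\alpha$, so $S_r=1$. If $f(r,1)<-\alpha$, all values are below $-\alpha$, so $S_r=-1$. If $|f(r,1)|\le\alpha$, either sign satisfies the claim. ∎

## 3. The main estimate

**Lemma 2.** Let $k\ge4^6$ be a power of $4$, and let $\ell$ be a positive integer, with $\ell=1$ for MaxSum. If $k2^\ell\le d$ and $2\ell k^{1+\theta}\le\varepsilon T$, then
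$$\alpha\ge\frac{\ell k^\theta}{5120\,\varepsilon}.$$

### Proof in case (a)

Put
$$p=4^{-6},\qquad \sigma=\sqrt{pk}=\sqrt k/64,\qquad g=\lfloor1/\varepsilon\rfloor.$$
Both $\sigma$ and $g$ are positive integers, and $g\ge1/(2\varepsilon)$. It suffices to derive a contradiction from the assumption $\alpha\le g\ell\sigma/40$.

**The stream.** Let $H$ be a $k\times k$ matrix of signs with $H^{\mathsf T}H=kI$, for example a tensor power of $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Let $B$ be a random $k\times\ell$ matrix with independent entries. Each entry equals $+1$ or $-1$ with probability $p/2$ each, and equals $0$ otherwise. Write $v_j$ for row $j$ of $HB$.

Give each entry $B_{ia}$ its own segment of $2g$ records. Within that segment, column $(j,s)$ consists of
$$g(1+H_{ji}B_{ia}s_a)\in\{0,g,2g\}$$
ones followed by zeros. Over all $k\ell$ segments, this column has sum $gk\ell+g\langle s,v_j\rangle$.

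Apply Lemma 1 to this prefix with
$$z=gk\ell,\qquad f(j,s)=g\langle s,v_j\rangle,\qquad R=41g\ell\sigma.$$
The stream fits, because
$$2gk\ell+3Rk\le125\,gk\ell\sigma\le2\ell k^{3/2}/\varepsilon\le T.$$

Let $Y$ be the output of $M$, and let $S$ be the $k\times\ell$ sign matrix with rows $S_r$. It is a function of $Y$. We bound $\mathbb E\langle S,HB\rangle$ from both sides, using the entrywise inner product and its norm.

**Privacy makes the correlation small.** Let $\widehat B=\mathbb E[B\mid Y]$. Fix an entry $b$ of $B$ and the corresponding entry $\hat b$ of $\widehat B$. Then $|\hat b|$ is a function of $Y$ with values in $[0,1]$, and $\mathbb E|\hat b|\le\mathbb E|b|=p$.

Replacing $b$ by an independent copy changes at most $2g\le2/\varepsilon$ records. Apply (1), and average over the copy and over the other entries of $B$. For each value of $b$, this gives
$$\mathbb E\big[\,|\hat b|\ \big|\ b\,\big]\le e^2\big(\mathbb E|\hat b|+2g\delta\big)\le 8\,(p+2\cdot10^{-5})<\frac1{400}.$$
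Hence
$$\mathbb E\,\hat b^2=\mathbb E[b\hat b]\le\mathbb E\big[|b|\,|\hat b|\big]<\frac p{400}.$$
We have $\|S\|^2=k\ell$ and $\|H\widehat B\|^2=k\|\widehat B\|^2$. By Cauchy–Schwarz,
$$\mathbb E\langle S,HB\rangle=\mathbb E\langle S,H\widehat B\rangle\le\sqrt{k\ell}\,\sqrt{k\,\mathbb E\|\widehat B\|^2}<\frac{k\ell\sigma}{20}.\tag{2}$$

**Accuracy makes the correlation large.** Each entry $w$ of $HB$ is a sum of $k$ independent symmetric variables, and
$$\mathbb Ew^2=\sigma^2,\qquad \mathbb Ew^4=kp+3k(k-1)p^2\le4\sigma^4.$$
Hölder's inequality $\mathbb Ew^2\le(\mathbb E|w|)^{2/3}(\mathbb Ew^4)^{1/3}$ gives $\mathbb E|w|\ge\sigma/2$. So $V_j=\|v_j\|_1=\max_s\langle s,v_j\rangle$ satisfies
$$\mathbb EV_j\ge\ell\sigma/2,\qquad \mathbb EV_j^2\le\ell\,\mathbb E\|v_j\|^2=\ell^2\sigma^2.$$

Fix $r$, and let $F$ be the event that $r$ is not clear. This event depends only on $B$. On $F$, some $j\ne r$ has
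$$V_j\ge(R|j-r|-\alpha)/g\ge40\,\ell\sigma|j-r|.$$
Markov's inequality for $V_j^2$ gives
$$\Pr[F]\le\sum_{j\ne r}\frac1{1600(j-r)^2}\le\frac1{400}.$$
By Cauchy–Schwarz, $\mathbb E[V_r\mathbf 1_F]\le\ell\sigma/20$.

Now condition on $B$. We always have $\langle S_r,v_r\rangle\ge-V_r$. If $r$ is clear, Lemma 1 gives $\langle S_r,v_r\rangle\ge V_r-2\alpha/g$ with probability at least $2/3$. Thus, whether or not $r$ is clear,
$$\mathbb E\big[\langle S_r,v_r\rangle\mid B\big]\ge\frac{V_r}3-\frac{2\alpha}g-\frac43V_r\mathbf 1_F.$$
Take expectations and sum over $r$:
$$\mathbb E\langle S,HB\rangle\ge k\ell\sigma\left(\frac16-\frac1{20}-\frac1{15}\right)=\frac{k\ell\sigma}{20}.$$
This contradicts (2). ∎

### Proof in case (b)

Put $g=\lfloor k\ell/(4\varepsilon)\rfloor\ge k\ell/(8\varepsilon)$. It suffices to rule out $\alpha<g/2$.

For each $u=(u_1,\dots,u_k)\in(\{\pm1\}^\ell)^k$, take a prefix of $2g$ records in which column $(j,s)$ has sum $2g$ if $s=u_j$, sum $0$ if $s=-u_j$, and sum $g$ otherwise. Apply Lemma 1 with $z=g$ and $R=2g$. The stream fits, because $2g+6gk\le2\ell k^2/\varepsilon\le T$.

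Every $r$ is clear, since $f\le g<R-\alpha$. In an accurate run, $f(r,S_r)\ge g-2\alpha>0$ for all $r$, so $S=u$.

Any two of these $2^{k\ell}$ streams differ in at most $2g$ records. Run $M$ on any fixed one of them. By (1),
$$1=\sum_u\Pr[S=u]\ge2^{k\ell}\cdot\frac23\,e^{-2g\varepsilon}\ge\frac23\left(\frac2{\sqrt e}\right)^{k\ell}>1,$$
a contradiction. ∎

## 4. Choosing the parameters

When $d$ or $\varepsilon T$ is bounded, the following routine bound suffices.

**Lemma 3.** $\alpha\ge\frac1{12}\min\{1/\varepsilon,T\}$.

*Proof.* Put $g=\lfloor\min\{1/\varepsilon,T/3\}\rfloor\ge1$. It suffices to rule out $\alpha<g/2$.

Let $x$ be the first unit vector. Let $y$ be the second unit vector for SumSelect, and the zero vector for MaxSum. Writing powers for repetition, consider the three streams
$$x^gx^gy^g,\qquad y^gx^gy^g,\qquad x^gy^gy^g,$$
each padded with zeros.

At times $(g,3g)$, accurate SumSelect answers must be $(1,1)$, $(2,2)$ and $(1,2)$, respectively. Accurate MaxSum answers must be within $\alpha$ of $(g,2g)$, $(0,g)$ and $(g,g)$, respectively. In both problems, the three sets of accurate outputs are disjoint.

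The second and third streams each differ from the first in $g\le1/\varepsilon$ records. By (1), on the first stream the three sets have total probability at least
$$\frac23+2\left(\frac2{3e}-10^{-5}\right)>1,$$
a contradiction. ∎

**Proof of the theorem.** Put $N=\varepsilon T$ and $K=N^{1/(1+\theta)}$. In all cases, $1\le L\le\log_2(2+d/K)$, and the claim reads
$$\varepsilon\alpha\ge c\min\big\{(N^\theta L)^{1/(1+\theta)},\ d^\theta,\ N\big\}.\tag{3}$$

Let $C=3\cdot4^6$. If $d<C$ or $N<C^2$, the minimum in (3) is at most $C^2\min\{1,N\}$, so Lemma 3 proves (3).

Otherwise, put
$$\ell=\big\lfloor\min\{L,N/C^2\}\big\rfloor\ge1,\qquad m=\min\big\{d,(N/\ell)^{1/(1+\theta)}\big\}\ge C.$$
For MaxSum this gives $\ell=1$, as required. Let $k$ be the largest power of $4$ that is at most $m/3$. Then $k\ge4^6$ and $k>m/12$. Since $m\le d$, $m\le K$ and $\ell m^{1+\theta}\le N$, we have
$$k2^\ell\le\frac m3\left(2+\frac dK\right)\le d,\qquad 2\ell k^{1+\theta}\le N.$$
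Lemma 2 therefore gives
$$12\cdot5120\,\varepsilon\alpha\ge\ell m^\theta=\min\big\{\ell d^\theta,\ (N^\theta\ell)^{1/(1+\theta)}\big\}.$$
Use $\ell\ge1$ in the first term and $\ell\ge\min\{L,N\}/(2C^2)$ in the second. This proves (3). ∎

**Remark.** A hypothesis of the form $\delta=O(\varepsilon)$ is necessary in (a). Take $d=1$. Keep each record independently with probability $\delta$, and release $1/\delta$ times the running sum of the kept records. This mechanism is $(0,\delta)$-private, and it is $\sqrt{3T/\delta}$-accurate by Kolmogorov's maximal inequality. If $\varepsilon=1/T$ and $\delta/\varepsilon\to\infty$, its error is $o(T)$, whereas the bound in (a) is $cT$.
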